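\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Abelian difference sets in five new parameter series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct abelian difference sets in five parameter series that differ from the classical series and from the recently realized Jungnickel--Pott series. Three of the five are series of symmetric designs found by Ionin, which therefore contain infinitely many designs with an abelian regular automorphism group. The smallest new example has parameters $(936,375,150)$.
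\end{abstract}

\tableofcontents

\section{Introduction}

A $k$-subset $D$ of a group $G$ of order $v$ is a \textit{$(v,k,\lambda)$ difference set} if each nonidentity element of $G$ can be written as $xy^{-1}$ with $x,y\in D$ in exactly $\lambda$ ways. Its \textit{order} is $n=k-\lambda$, and it is called \textit{abelian} if $G$ is abelian. The translates of $D$ are the blocks of a symmetric $(v,k,\lambda)$ design on which $G$ acts regularly. Conversely, every regular automorphism group of a symmetric design contains a difference set. We refer to \cite[Chapter VI]{BJL} for the general theory.

The central problem of the subject is to decide which parameters occur, and new parameter series have been rare. The Singer, Paley--Hadamard and cyclotomic difference sets satisfy $\gcd(v,n)=1$. Until recently, the known difference sets with $\gcd(v,n)>1$ belonged to five series: the Hadamard series and those of McFarland \cite{McF}, Spence \cite{Spence}, Davis and Jedwab \cite{DJ} and Chen \cite{Chen}, cf. \cite{JS}. We call all these series \textit{classical}.

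Many more parameters are known for symmetric designs. Let $(v_0,k_0,\lambda_0)$ be the parameters of a \textit{base} difference set such that $q=k_0^2/(k_0-\lambda_0)$ is a prime power. Extending work of Jungnickel and Pott \cite{JP}, Ionin \cite{Ionin98,Ionin99} used balanced generalized weighing matrices to construct symmetric designs with parameters
\begin{equation}\label{eqn_Ionin}
\left(v_0\,\frac{q^m-1}{q-1},\ k_0q^{m-1},\ \lambda_0q^{m-1}\right),\qquad m\ge 2.
\end{equation}
His bases include the McFarland, Spence and Davis--Jedwab difference sets and their complements. For Hadamard bases see also \cite{Ionin04}. The series with a McFarland base is the \textit{Jungnickel--Pott series}. Ma and Schmidt \cite{MS} asked whether designs in this series can admit a regular automorphism group, and proved that there is no abelian $(160,54,18)$ difference set.

Their question was answered very recently in \cite{New}, where abelian difference sets with Jungnickel--Pott parameters are constructed and used to disprove the multiplier conjecture. To our knowledge this is the only addition to the classical list. The same question for the complements of the McFarland difference sets, and for the Spence and Hadamard difference sets and their complements, has remained open.

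In this paper, we give a positive answer for five such types of bases, namely
\begin{itemize}
\item the complements of McFarland difference sets over $\F_p$, $p$ an odd prime;
\item the Spence difference sets, and their complements;
\item the Hadamard difference sets of order $9^d$, and their complements.
\end{itemize}
In each case the order of the base is a power of an odd prime $p$. Whenever $q$ is a prime power and $p\nmid m$, we obtain an abelian difference set with the parameters \eqref{eqn_Ionin}. Each of the five series contains infinitely many of these difference sets, and none of their parameter sets is classical or of Jungnickel--Pott type.

Our construction resembles the twisting device that Feng and Li \cite{FL} used to produce point regular groups of the Payne derived quadrangle of $W(q)$. They multiply each element $x$ of a known regular group by $g^{\theta(x)}$, where $g$ is a fixed field automorphism of $p$-power order and $\theta$ is a homomorphism onto a cyclic $p$-group. We twist a Singer group in a similar way. Here $\theta$ is a discrete logarithm, and the role of $g$ is played by a translation that is chosen separately for each building block of the base. The building blocks come from the theory of Davis and Jedwab \cite{DJ}. The idea of enlarging a base by means of a finite field is due to Ionin for designs and to \cite{New} for difference sets. Our argument also applies to McFarland bases over odd prime fields, and we claim no novelty for that case.

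The remainder of the paper is arranged as follows. Section \ref{sec_prelim} introduces twistable systems, lists the systems that we use and states the main theorem. Section \ref{sec_field} contains two lemmas on finite fields. In Section \ref{sec_twist} we prove that each admissible twistable system yields difference sets, and in Section \ref{sec_systems} we verify that the listed systems are admissible. In Section \ref{sec_inv} we separate the new parameters from the known ones, discuss multipliers and obtain nonabelian examples. Section \ref{sec_end} lists the cases that we do not settle.

\section{Preliminaries}\label{sec_prelim}

Let $G$ be a finite abelian group, written multiplicatively. We identify a subset $A$ of $G$ with the sum of its elements in $\Z[G]$. For an integer $t$, we write $A^{(t)}$ for the image of $A$ under the linear extension of $x\mapsto x^t$. Complex characters of $G$ are extended linearly to $\Z[G]$, and the principal character is denoted by $1$. The cyclic group of order $s$ is denoted by $\Z_s$. The following criterion is standard, cf. \cite{Turyn}.

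\begin{lemma}\label{lem_char}
Let $D$ be a $k$-subset of an abelian group $G$ of order $v$. If $|\chi(D)|^2=n$ for all characters $\chi\ne1$ of $G$, then $D$ is a $(v,k,k-n)$ difference set.
\end{lemma}
\begin{proof}
Set $\lambda=(k^2-n)/v$. Every character takes the same value on $DD^{(-1)}$ and on $n+\lambda G$, so these two elements are equal. The coefficient of the identity gives $k=n+\lambda$.
\end{proof}

\subsection{Twistable systems}\label{subsec_model}

\begin{definition}\label{def_sys}
Let $p$ be a prime and let $E$ be a nontrivial abelian $p$-group. A \textit{twistable system} in $E$ consists of subsets $B_0,\ldots,B_{u-1}$ of $E$ and elements $g_0,\ldots,g_{u-1}$ of $E$, $u\ge2$, such that the following hold for some positive integers $a,h$ and some $\varepsilon\in\{1,-1\}$.
\begin{enumerate}
\item[(T1)] $|B_0|=a+\varepsilon h$, and $|B_i|=a$ for $1\le i\le u-1$.
\item[(T2)] For each character $\chi\ne1$ of $E$, there is exactly one $i$ with $\chi(B_i)\ne0$, and $|\chi(B_i)|=h$ for this $i$.
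\item[(T3)] If $\chi\ne1$ and $\chi(B_i)\ne0$, then $\chi(g_i)\ne1$.
\end{enumerate}
Set $k_0:=ua+\varepsilon h$ and $\rho:=k_0/h$. The system is \textit{admissible} if $\rho$ is a prime power, $p\nmid u$, and $u\cdot\exp(E)$ divides $\rho^2-1$.
\end{definition}

The conditions (T1) and (T2) say that the $B_i$'s form a covering extended building set in the sense of \cite{DJ}. They define a base difference set of size $k_0$ and order $h^2$ in $E\times\Z_u$. The condition (T3) is what makes the twist work.

\begin{notation}\label{not_main}
Take an admissible twistable system and an integer $m\ge2$ with $p\nmid m$. Set
\[
q:=\rho^2,\qquad e:=\exp(E),\qquad w:=\frac{q^m-1}{q-1},\qquad F:=\F_{q^m}.
\]
Let $\omega$ be a primitive element of $F$, so that $\gamma:=\omega^w$ is a primitive element of $\F_q$. Let $N=\langle\gamma^u\rangle$ be the subgroup of index $u$ in $\F_q^*$. The quotient $C:=F^*/N$ is cyclic of order $uw$, and we write $\bar x$ for the image of $x\in F^*$ in $C$. Set $G:=E\times C$ and
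\[
T:=\{t\in F:\ \tr(t)=1\},\qquad\text{where }\tr=\tr_{F/\F_q}.
\]
Finally, let $\theta:F^*\to\Z/e\Z$ be a homomorphism with $\theta(\gamma)=1$. It exists by Lemma \ref{lem_theta} below.
\end{notation}

For each $i$, the map $x\mapsto(g_i^{\theta(x)},\bar x)$ is a homomorphism from $F^*$ to $G$. Its image is the $i$-th twisted Singer group. We move the block $B_i$ by the elements of this group that come from $T$.

\begin{construction}\label{const_D}
With the data of Notation \ref{not_main}, define
\[
D:=\bigcup_{i=0}^{u-1}\ \bigcup_{t\in T}\ B_i\,g_i^{\theta(t)}\times\{\bar\gamma^{\,i}\,\bar t\,\}\ \subseteq\ G.
\]
\end{construction}

\subsection{Summary of the difference sets}\label{subsec_summary}

We apply Construction \ref{const_D} to the six systems below. Throughout, $p$ is an odd prime, $d\ge1$, $h=p^d$ and $r=(p^{d+1}-1)/(p-1)$. The group $\Z_p^{d+1}$ has exactly $r$ subgroups of index $p$, which we call hyperplanes.

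\begin{construction}\label{const_McF}
Let $H_1,\ldots,H_r$ be the hyperplanes of $E=\Z_p^{d+1}$. Set $g_0=1$, and take $g_i\in E\setminus H_i$ for $1\le i\le r$.
\begin{enumerate}
\item[(I)] Set $B_0=\emptyset$, and $B_i=H_i$ for $1\le i\le r$.
\item[(II)] Set $B_0=E$, and $B_i=E\setminus H_i$ for $1\le i\le r$.
\end{enumerate}
\end{construction}

\begin{construction}\label{const_Sp}
Suppose that $p=3$, and let $H_0,\ldots,H_{r-1}$ be the hyperplanes of $E=\Z_3^{d+1}$. Take $g_i\in E\setminus H_i$ for $0\le i\le r-1$.
\begin{enumerate}
\item[(III)] Set $B_0=E\setminus H_0$, and $B_i=H_i$ for $1\le i\le r-1$.
\item[(IV)] Set $B_0=H_0$, and $B_i=E\setminus H_i$ for $1\le i\le r-1$.
\end{enumerate}
\end{construction}

\begin{construction}\label{const_Had}
Suppose that $p=3$, and regard $E=(\Z/h\Z)^2$ as an additive group of column vectors. Define
\[
B^{\pm}:=\left\{(x,(1+3x)c)^{\top}:\ x\in\Z/h\Z,\ 0\le c<\tfrac{h\pm1}{2}\right\}.
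\]
Take $M_0,\ldots,M_3\in\GL(2,\Z/h\Z)$ such that the row vectors $(0,1)M_i^{-1}$ represent, modulo $3$, the four points of $\PG(1,3)$. Set $g_i=M_i(0,1)^{\top}$.
\begin{enumerate}
\item[(V)] Set $B_0=M_0B^+$, and $B_i=M_iB^-$ for $1\le i\le3$.
\item[(VI)] Set $B_0=M_0B^-$, and $B_i=M_iB^+$ for $1\le i\le3$.
\end{enumerate}
\end{construction}

\begin{table}[ht]
\centering
\caption{The six series. Here $h=p^d$, and $p=3$ in III--VI.}\label{tab_series}
\smallskip
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
Series & Base & $E$ & $u$ & $a$ & $\varepsilon$ & $\rho$\\ \hline
I & McFarland & $\Z_p^{d+1}$ & $r+1$ & $h$ & $-1$ & $r$\\
II & its complement & $\Z_p^{d+1}$ & $r+1$ & $(p-1)h$ & $1$ & $ph+p-1$\\ \hline
III & Spence & $\Z_3^{d+1}$ & $r$ & $h$ & $1$ & $(3h+1)/2$\\
IV & its complement & $\Z_3^{d+1}$ & $r$ & $2h$ & $-1$ & $3h-2$\\ \hline
V & Hadamard & $\Z_h^2$ & $4$ & $h(h-1)/2$ & $1$ & $2h-1$\\
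VI & its complement & $\Z_h^2$ & $4$ & $h(h+1)/2$ & $-1$ & $2h+1$\\ \hline
\end{tabular}
\end{table}

Our main result is the following existence theorem.

\begin{thm}\label{thm_main}
Let $E,h,u,\rho$ be as in one of the rows of Table \ref{tab_series}, and suppose that $\rho$ is a prime power. Let $m\ge2$ be an integer with $p\nmid m$, and set $w=(\rho^{2m}-1)/(\rho^2-1)$. Then $E\times\Z_{uw}$ contains a difference set with parameters
\begin{equation}\label{eqn_par}
v=|E|\,uw,\qquad k=h\rho^{2m-1},\qquad \lambda=h(\rho-h)\rho^{2m-2},\qquad n=h^2\rho^{2m-2}.
\end{equation}
\end{thm}

These are the parameters \eqref{eqn_Ionin} for the base $(v_0,k_0,\lambda_0)=(u|E|,\,h\rho,\,h\rho-h^2)$. Series I lies in the Jungnickel--Pott series, and Series II--VI are new by Theorem \ref{thm_new}. For $d=1$, Series V and VI have the same parameters as Series III and IV respectively. Table \ref{tab_ex} gives some small cases.

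\begin{table}[ht]
\centering
\caption{Some of the new difference sets, all with $m=2$.}\label{tab_ex}
\smallskip
\begin{tabular}{|c|c|c|c|l|l|}
\hline
Series & $p$ & $d$ & $\rho$ & $(v,k,\lambda)$ & Group\\ \hline
III & 3 & 1 & 5 & $(936,\,375,\,150)$ & $\Z_3^2\times\Z_{104}$\\
IV & 3 & 1 & 7 & $(1800,\,1029,\,588)$ & $\Z_3^2\times\Z_{200}$\\
II & 3 & 1 & 11 & $(5490,\,3993,\,2904)$ & $\Z_3^2\times\Z_{610}$\\
V & 3 & 2 & 17 & $(93960,\,44217,\,20808)$ & $\Z_9^2\times\Z_{1160}$\\
VI & 3 & 2 & 19 & $(117288,\,61731,\,32490)$ & $\Z_9^2\times\Z_{1448}$\\
II & 5 & 1 & 29 & $(147350,\,121945,\,100920)$ & $\Z_5^2\times\Z_{5894}$\\
IV & 3 & 2 & 25 & $(219726,\,140625,\,90000)$ & $\Z_3^3\times\Z_{8138}$\\ \hline
\end{tabular}
\end{table}

The proof runs as follows. A nonprincipal character of $F^*$ has one of two absolute values on $T$, according as it is trivial on $\F_q^*$ or not, and the two values differ by the factor $\rho$. The character sums of the base have absolute value $h$, except at the principal character, where the value is $\rho h$. The two factors $\rho$ cancel if the small value on $T$ is only ever paired with the principal character of the base. The twist enforces this: by (T3), it makes the relevant character of $F^*$ nontrivial on $\F_q^*$ whenever the character of $E$ is nonprincipal.

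\section{Two lemmas on finite fields}\label{sec_field}

In this section $q$ is a prime power and $m\ge2$. The symbols $F,w,\omega,\gamma,T$ are defined from $q$ and $m$ as in Notation \ref{not_main}.

\begin{lemma}\label{lem_theta}
Let $e>1$ be a power of a prime $p$, and suppose that $e$ divides $q-1$. There is a homomorphism $\theta:F^*\to\Z/e\Z$ with $\theta(\gamma)=1$ if and only if $p\nmid m$.
\end{lemma}
\begin{proof}
Since $e$ divides $q^m-1$, the value $\theta(\omega)\in\Z/e\Z$ can be prescribed arbitrarily. We have $\theta(\gamma)=w\,\theta(\omega)$, so a suitable value exists if and only if $p\nmid w$. It remains to note that $w=1+q+\cdots+q^{m-1}\equiv m\pmod p$.
\end{proof}

The set $T$ is the classical relative difference set of \cite{EB}. We include the short evaluation of its character sums.

\begin{lemma}\label{lem_T}
We have $|T|=q^{m-1}$. For a character $\xi\ne1$ of $F^*$, we have
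\[
|\xi(T)|^2=\begin{cases}q^{m-1},&\text{if }\xi(\gamma)\ne1,\\ q^{m-2},&\text{if }\xi(\gamma)=1.\end{cases}
\]
\end{lemma}
\begin{proof}
The set $T$ is an affine hyperplane of $F$ over $\F_q$ that does not contain $0$. The coefficient of $x\in F^*$ in $TT^{(-1)}$ is the number of solutions $t$ of $\tr(t)=\tr(xt)=1$. This number is $q^{m-1}$ for $x=1$, and it is $0$ for $x\in\F_q^*\setminus\{1\}$. For $x\notin\F_q$ the two linear forms are independent, so it is $q^{m-2}$. Hence
\[
TT^{(-1)}=q^{m-1}+q^{m-2}\,(F^*-\F_q^*)\quad\text{in }\Z[F^*].
\]
We now apply $\xi$. We have $\xi(F^*)=0$, while $\xi(\F_q^*)$ equals $0$ if $\xi(\gamma)\ne1$ and $q-1$ otherwise. The claim follows.
\end{proof}

\section{The difference sets arising from twistable systems}\label{sec_twist}

In this section, we fix an admissible twistable system and use Notation \ref{not_main}. Let $D$ be the set in Construction \ref{const_D}.

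\begin{lemma}\label{lem_distinct}
The elements $\bar\gamma^{\,i}\bar t$ of $C$, with $0\le i\le u-1$ and $t\in T$, are pairwise distinct. In particular, $|D|=k_0q^{m-1}=h\rho^{2m-1}$.
\end{lemma}
\begin{proof}
Suppose that $\gamma^it=\nu\gamma^jt'$ with $\nu\in N$ and $t,t'\in T$. Taking traces gives $\gamma^i=\nu\gamma^j$. Since $N=\langle\gamma^u\rangle$ and $u\mid q-1$, we obtain $i=j$ and $\nu=1$, and then $t=t'$. The union defining $D$ is therefore disjoint, and $|D|=|T|\sum_i|B_i|=q^{m-1}k_0$.
\end{proof}

The characters of $G$ are the pairs $(\chi,\psi)$, where $\chi$ is a character of $E$ and $\psi$ is a character of $F^*$ that is trivial on $N$. In particular, $\psi(\gamma)^u=1$. For each $i$, define a character $\xi_i$ of $F^*$ by
\[
\xi_i(x):=\chi(g_i)^{\theta(x)}\,\psi(x).
\]
This is well defined because $\chi(g_i)^e=1$. By Lemma \ref{lem_distinct}, we have
\begin{equation}\label{eqn_sum}
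(\chi,\psi)(D)=\sum_{i=0}^{u-1}\chi(B_i)\,\psi(\gamma)^i\,\xi_i(T).
\end{equation}

\begin{lemma}\label{lem_case1}
If $\chi\ne1$, then $|(\chi,\psi)(D)|=h\rho^{m-1}$.
\end{lemma}
\begin{proof}
Let $i$ be the unique index with $\chi(B_i)\ne0$. By (T2) and \eqref{eqn_sum}, we have $|(\chi,\psi)(D)|=h\,|\xi_i(T)|$. Since $\theta(\gamma)=1$, we have $\xi_i(\gamma)=\chi(g_i)\psi(\gamma)$. By (T3), the order of the first factor is a power of $p$ greater than $1$. The order of the second factor divides $u$, and so is coprime to $p$. Hence $\xi_i(\gamma)\ne1$, and Lemma \ref{lem_T} gives $|\xi_i(T)|=q^{(m-1)/2}=\rho^{m-1}$.
\end{proof}

\begin{lemma}\label{lem_case2}
If $\psi\ne1$, then $|(1,\psi)(D)|=h\rho^{m-1}$.
\end{lemma}
\begin{proof}
Here $\xi_i=\psi$ for all $i$. By (T1) and \eqref{eqn_sum}, we have
\[
(1,\psi)(D)=\Big(\varepsilon h+a\sum_{i=0}^{u-1}\psi(\gamma)^i\Big)\,\psi(T).
\]
If $\psi(\gamma)\ne1$, then the first factor is $\varepsilon h$, and $|\psi(T)|=\rho^{m-1}$ by Lemma \ref{lem_T}. If $\psi(\gamma)=1$, then the first factor is $k_0=h\rho$, and $|\psi(T)|=\rho^{m-2}$ by the same lemma. The product has absolute value $h\rho^{m-1}$ in both cases.
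\end{proof}

\begin{thm}\label{thm_general}
For each admissible twistable system and each $m\ge2$ with $p\nmid m$, the set $D$ in Construction \ref{const_D} is a difference set in $G\cong E\times\Z_{uw}$ with the parameters \eqref{eqn_par}.
\end{thm}
\begin{proof}
We have $k=h\rho^{2m-1}$ by Lemma \ref{lem_distinct}. By Lemmas \ref{lem_case1} and \ref{lem_case2}, the hypothesis of Lemma \ref{lem_char} holds with $n=h^2\rho^{2m-2}$. Finally, $\lambda=k-n=h(\rho-h)\rho^{2m-2}$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_systems}

By Theorem \ref{thm_general}, it suffices to show that the six systems of Section \ref{subsec_summary} are twistable with the parameters in Table \ref{tab_series}, and that they are admissible when $\rho$ is a prime power.

\subsection{The elementary abelian case}

The blocks in this case are those of McFarland \cite{McF} and Spence \cite{Spence}.

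\begin{lemma}\label{lem_elem}
The systems I--IV are twistable, with the parameters in Table \ref{tab_series}.
\end{lemma}
\begin{proof}
We have $|E|=ph$, and each hyperplane has size $h$. This gives (T1) with the stated values of $a$ and $\varepsilon$.

Let $\chi\ne1$ be a character of $E$. Its kernel is one of the hyperplanes, say $H_i$. Then $\chi(H_i)=h$, and $\chi(H_j)=0$ for $j\ne i$. Moreover, $\chi(E)=\chi(\emptyset)=0$ and $\chi(E\setminus H_j)=-\chi(H_j)$. Thus $B_i$ is the only block on which $\chi$ does not vanish, and $|\chi(B_i)|=h$. This is (T2). Since $g_i\notin H_i=\ker\chi$, the condition (T3) also holds.

The value of $\rho=ua/h+\varepsilon$ in the four cases is respectively
\[
r,\qquad (r+1)(p-1)+1=ph+p-1,\qquad r+1=\tfrac{3h+1}{2},\qquad 2r-1=3h-2.
\]
These are the entries of the table.
\end{proof}

\subsection{The homocyclic case}

Covering building sets in $\Z_{3^d}^2$ go back to Arasu, Davis, Jedwab and Sehgal \cite{ADJS}. We need to know exactly which characters are nonzero on each block, so we give a direct proof.

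Set $h=3^d$, and let $\zeta$ be a primitive complex $h$-th root of unity. The characters of $E=(\Z/h\Z)^2$ are the maps
\[
\chi_{\alpha,\beta}:\ (x,y)^{\top}\mapsto\zeta^{\alpha x+\beta y},\qquad \alpha,\beta\in\Z/h\Z.
\]
If $(\alpha,\beta)\ne(0,0)$, we can write $(\alpha,\beta)=3^j(\alpha',\beta')$ with $0\le j\le d-1$ and $(\alpha',\beta')\not\equiv(0,0)\pmod3$. The pair $(\alpha',\beta')$ is determined modulo $3^{d-j}$. It therefore defines a point $[\alpha':\beta']$ of $\PG(1,3)$, which we call the \textit{direction} of $\chi_{\alpha,\beta}$.

\begin{lemma}\label{lem_block}
We have $|B^\pm|=h(h\pm1)/2$. For a character $\chi\ne1$, the value $|\chi(B^\pm)|$ is $h$ if $\chi$ has direction $[0:1]$, and it is $0$ otherwise. In the former case, $\chi((0,1)^{\top})\ne1$.
\end{lemma}
\begin{proof}
Set $s=(h\pm1)/2$ and $S=\{0,1,\ldots,s-1\}$. Since $1+3x$ is a unit modulo $h$, distinct pairs $(x,c)$ give distinct elements of $B^\pm$. Hence $|B^\pm|=hs$.

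Write $\chi=\chi_{\alpha,\beta}$ and $(\alpha,\beta)=3^j(\alpha',\beta')$ as above. Then
\[
\chi(B^\pm)=\sum_{c\in S}\zeta^{\beta c}\sum_{x\in\Z/h\Z}\zeta^{(\alpha+3\beta c)x}=h\sum_{c\in S'}\zeta^{\beta c},
\]
where $S'$ is the set of $c\in S$ with $\alpha'+3\beta'c\equiv0\pmod{3^{d-j}}$. We have $d-j\ge1$, so $S'$ is empty unless $3\mid\alpha'$, that is, unless $\chi$ has direction $[0:1]$.

Suppose that $3\mid\alpha'$. Then $3\nmid\beta'$, so $\chi((0,1)^{\top})=\zeta^\beta\ne1$. The solutions of the congruence form one residue class modulo $f:=3^{d-j-1}$. Thus $S'$ is an arithmetic progression with common difference $f$. Its length $b$ is the floor or the ceiling of
\[
\frac sf=\frac{3^{j+1}}2\pm\frac1{2f}.
\]
It follows that $2b\in\{3^{j+1}-1,\,3^{j+1}+1\}$, and so $3\nmid b$. The quotient of two consecutive terms of $\sum_{c\in S'}\zeta^{\beta c}$ is $\zeta^{\beta f}=\zeta^{3^{d-1}\beta'}$, which is a primitive cube root of unity. Since $3\nmid b$, the sum has absolute value $1$. This proves the lemma.
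\end{proof}

\begin{lemma}\label{lem_homo}
The systems V and VI are twistable, with the parameters in Table \ref{tab_series}.
\end{lemma}
\begin{proof}
The condition (T1) follows from the sizes in Lemma \ref{lem_block}. In the two cases, $\rho=4a/h+\varepsilon$ equals $2h-1$ and $2h+1$ respectively.

Let $\chi=\chi_{\alpha,\beta}\ne1$. The character $\chi\circ M_i$ corresponds to the row vector $(\alpha,\beta)M_i$. It has direction $[0:1]$ exactly when the direction of $\chi$ is the point represented by $(0,1)M_i^{-1}$. By the choice of the matrices, this happens for exactly one $i$. We have
\[
\chi(M_iB^\pm)=(\chi\circ M_i)(B^\pm),\qquad \chi(g_i)=(\chi\circ M_i)((0,1)^{\top}).
\]
Hence (T2) and (T3) follow from Lemma \ref{lem_block}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm_main}.}
By Lemmas \ref{lem_elem} and \ref{lem_homo}, it remains to check admissibility. The number $u$ is $r+1\equiv2\pmod p$, or $r\equiv1\pmod3$, or $4$. In each case $p\nmid u$. It is thus enough to show that $u$ and $\exp(E)$ both divide $\rho^2-1$.

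In Series I--IV we have $\exp(E)=p$, and the following relations hold:
\[
\begin{array}{lll}
\text{I:} & \rho+1=u, & \rho\equiv1\pmod p;\\
\text{II:} & \rho-1=(p-1)u, & \rho\equiv-1\pmod p;\\
\text{III:} & \rho-1=u, & \rho\equiv-1\pmod 3;\\
\text{IV:} & \rho+1=2u, & \rho\equiv1\pmod 3.
\end{array}
\]
In Series V and VI we have $u\cdot\exp(E)=4h$, while $\rho^2-1$ equals $4h(h-1)$ and $4h(h+1)$ respectively. All six systems are therefore admissible, and Theorem \ref{thm_general} applies. \qed

\section{The parameters, multipliers and regular groups}\label{sec_inv}

\subsection{Comparison with the known series}

We first show that Series II--VI are new, also up to complementation. We allow McFarland bases over arbitrary finite fields in the Jungnickel--Pott series. Its members then have the form \eqref{eqn_par} with
\[
h=P^d,\qquad |E|=Ph,\qquad \rho=\frac{Ph-1}{P-1},\qquad u=\rho+1,
\]
where $P$ and $\rho$ are prime powers.

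\begin{thm}\label{thm_new}
Let $D$ be a difference set from Theorem \ref{thm_main} in one of Series II--VI. Then neither $D$ nor its complement has parameters in a classical series or in the Jungnickel--Pott series. The pair $(h,\rho)$ is determined by the parameters of $D$, and also by those of its complement.
\end{thm}
\begin{proof}
A difference set and its complement have the same $v$ and $n$. The prime $p$ divides both $v$ and $n$, which excludes the series with $\gcd(v,n)=1$.

The number $\rho$ is coprime to $v=|E|uw$, since $pu$ divides $\rho^2-1$ and $w\equiv1\pmod\rho$. On the other hand, $\rho$ divides $n$. In the Hadamard, McFarland, Spence, Davis--Jedwab and Chen series, every prime divisor of $n$ divides $v$. These series are therefore excluded as well.

Next, $h^2$ is the largest divisor of $n$ all of whose prime factors divide $v$. Of the two numbers $k$ and $v-k$, only $k$ is divisible by the prime that divides $n/h^2$. Finally, $\rho=kh/n$. This determines $(h,\rho)$. The same recipe applies to the Jungnickel--Pott series. A coincidence with that series would thus force $P$ to be a power of the odd prime $p$, and
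\[
\rho=\frac{Ph-1}{P-1}<\frac{3h}{2}.
\]
However, $h\ge3$, and so $\rho>3h/2$ in each of the rows II--VI of Table \ref{tab_series}.
\end{proof}

For $d\ge2$, the values of $\rho$ in the rows II--VI are pairwise distinct. By Theorem \ref{thm_new}, these five series then have no parameter set in common.

\subsection{Multipliers}

An integer $t$ coprime to $v$ is a \textit{multiplier} of an abelian difference set $D$ if $D^{(t)}$ is a translate of $D$. The multiplier conjecture asserted that every prime dividing $n$ but not $v$ is a multiplier. It was disproved in \cite{New}. Two of the new series give further counterexamples.

\begin{thm}\label{thm_mult}
Let $D$ be a difference set from Construction \ref{const_D} in Series IV or VI, and let $\ell$ be the prime that divides $\rho$. Then $\ell$ divides $n$ and not $v$, but $\ell$ is not a multiplier of $D$.
\end{thm}
\begin{proof}
The divisibility claims were shown in the proof of Theorem \ref{thm_new}. In both series we have $u\ge4$ and $\rho\equiv-1\pmod u$. Suppose that $\ell$ is a multiplier. Then so is its power $\rho$, say $D^{(\rho)}=Dz$ with $z\in G$.

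Let $\pi:\Z[G]\to\Z[C]$ be the projection, so that $\pi(D)=\sum_i|B_i|\,\bar\gamma^{\,i}\,\overline T$. We have $T^{(\rho)}=T$, because $\tr(x^\rho)=\tr(x)^\rho$. We also have $\bar\gamma^{\,\rho}=\bar\gamma^{-1}$ and $\bar\gamma^{\,u}=1$. By (T1), it follows that $\pi(D)^{(\rho)}=\pi(D)$, that is, $\pi(D)\pi(z)=\pi(D)$. No character of $C$ vanishes on $\pi(D)$, by Lemma \ref{lem_case2}. Hence $\pi(z)=1$.

Take $t\in T$, and compare the elements of $D^{(\rho)}$ and $Dz$ whose second coordinate is $\bar\gamma\,\bar t$. By Lemma \ref{lem_distinct}, we find that $B_{u-1}^{(\rho)}$ is a translate of $B_1$. Since $B_1$ is a nonempty proper subset of $E$, there is a character $\chi\ne1$ with $\chi(B_1)\ne0$. Then $\chi(B_{u-1}^{(\rho)})\ne0$. This number is a Galois conjugate of $\chi(B_{u-1})$, so $\chi(B_{u-1})\ne0$. As $u-1\ne1$, this contradicts (T2).
\end{proof}

For instance, $7$ is not a multiplier of the $(1800,1029,588)$ difference set in Table \ref{tab_ex}.

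\subsection{Nonabelian regular groups}

We now twist the whole group $G$ by a field automorphism, exactly as in \cite{FL}. See \cite{SDPS} for a general form of this argument for difference sets.

\begin{thm}\label{thm_nonab}
Let $D$ be as in Theorem \ref{thm_general}, and suppose that some prime $\ell$ divides both $m$ and $uw$. Then the symmetric design of $D$ has a nonabelian regular automorphism group. In particular, this holds if $m$ is even and $\rho$ is odd.
\end{thm}
\begin{proof}
Set $s=q^{m/\ell}$, and define an automorphism $\varphi$ of $G$ by $\varphi(y,\bar x)=(y,\bar x^s)$. Then $\varphi^\ell=1$. We have $T^{(s)}=T$ and $\gamma^s=\gamma$. Since $s\equiv1\pmod e$, we also have $\theta(t^s)=\theta(t)$. Hence $\varphi(D)=D$.

Let $\kappa:G\to\Z/\ell\Z$ be a surjective homomorphism that is trivial on $E$. As $\ell$ divides $q^m-1$, we have $s\equiv s^\ell\equiv1\pmod\ell$, and so $\kappa\circ\varphi=\kappa$. For $z\in G$, define a permutation $\tau_z$ of $G$ by $\tau_z(y)=\varphi^{\kappa(z)}(y)\,z$. Then
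\[
\tau_{z'}\circ\tau_z=\tau_{z''},\qquad\text{where }z''=\varphi^{\kappa(z')}(z)\,z'.
\]
Thus $R=\{\tau_z:z\in G\}$ is a group. Since $\tau_z(1)=z$ and $\tau_z(Dy)=D\,\tau_z(y)$, it acts regularly on the points and on the blocks of the design.

Suppose that $\kappa(z)=0$ and $\kappa(z')=1$. Then $\tau_z$ and $\tau_{z'}$ commute if and only if $\varphi(z)=z$. The map $\varphi$ fixes at most $s-1$ elements of the cyclic group $C$. On the other hand,
\[
|C\cap\ker\kappa|=\frac{uw}{\ell}>\frac{2q^{m-1}}{\ell}\ge\frac{2q^{\ell-2}}{\ell}\,s\ge s.
\]
Hence some element of $C\cap\ker\kappa$ is not fixed by $\varphi$, and $R$ is nonabelian.

If $m$ is even and $\rho$ is odd, then $w$ is even, and we can take $\ell=2$.
\end{proof}

\section{Concluding remarks}\label{sec_end}

We have shown that the parameters \eqref{eqn_Ionin} are realized by abelian difference sets for five further types of bases. The condition that $\rho$ be a prime power is the same as for Ionin's designs. It is not known whether it holds for infinitely many $d$ in any one series, but each admissible base gives infinitely many parameter sets as $m$ varies.

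Three cases of \eqref{eqn_Ionin} are not settled here. The first is $p\mid m$, where the twisting homomorphism does not exist, by Lemma \ref{lem_theta}. The second is that of bases of even order $k_0-\lambda_0$, such as the Davis--Jedwab difference sets. The nonexistence of an abelian $(160,54,18)$ difference set \cite{MS} shows that Theorem \ref{thm_main} does not carry over to all such bases and all $m$. The third is that of McFarland bases and their complements over fields of nonprime order. There the quotient by a hyperplane is not cyclic, so no element $g_i$ satisfies (T3). It would be interesting to know whether nonabelian groups can fill any of these gaps.

\end{document}
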